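\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isv}[1]{\|#1\|_{\Z}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Manifolds of integral simplicial volume two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral simplicial volume of an oriented closed connected manifold counts the singular simplices in a smallest integral fundamental cycle. L\"oh proved that the value~$1$ characterises odd-dimensional spheres and asked which manifolds have the value~$2$. We answer this question: in dimension $n\geq 4$ these are, up to homotopy equivalence, the even-dimensional spheres, the products $S^1\times S^{n-1}$, and the single exception $S^3\times S^3$. We also show that every $n$-manifold that is not homotopy equivalent to $S^n$ or $S^1\times S^{n-1}$ needs more than $(n/200)^{1/3}$ simplices.
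\end{abstract}

\maketitle

\section{Introduction}

Following Gromov~\cite{gromov}, one can measure the complexity of a manifold by the size of its fundamental cycles. With integral coefficients, this leads to the \emph{integral simplicial volume}
\[ \isv M:=\min\bigl\{|c|_1 \bigm| c\in C_n(M;\Z)\text{ is a fundamental cycle of }M\bigr\} \]
of an oriented closed connected $n$-manifold~$M$. Here $|c|_1$ is the sum of the absolute values of the coefficients of~$c$.

L\"oh showed that $\isv M=1$ holds exactly for the odd-dimensional homotopy spheres, and she asked for the manifolds with $\isv M=2$ \cite[Theorem~1.1, Question~4.1]{odd}. She settled this in dimensions $2$ and~$3$, proved that $\isv{S^1\times S^{n-1}}=2$, and excluded $S^{2k}\times S^{2k}$ and, by computer, $S^2\times S^4$ \cite[Section~4]{odd}. We treat all remaining dimensions:

\begin{thm}\label{thm:two}
Let $M$ be an oriented closed connected manifold of dimension $n\geq4$. Then $\isv M\leq 2$ if and only if $M$ is homotopy equivalent to $S^n$, to $S^1\times S^{n-1}$, or to $S^3\times S^3$.
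\end{thm}

\begin{rem}
Together with L\"oh's results, this gives the complete list of homotopy types with $\isv M=2$:
\[ S^{2k}\ (k\geq1),\quad S^1\times S^{n-1}\ (n\geq2),\quad \R P^3,\quad L(3,1),\quad S^3\times S^3. \]
\end{rem}

In high dimensions, the same classification holds for every bound on the number of simplices:

\begin{thm}\label{thm:gap}
Let $M$ be an oriented closed connected $n$-manifold with $n\geq 200\cdot\isv M^3$. Then $M\simeq S^n$ or $M\simeq S^1\times S^{n-1}$.
\end{thm}

\begin{cor}
Let $p,q\geq2$. Then $\isv{S^p\times S^q}=2$ if and only if $p=q=3$. Moreover, $\isv{S^p\times S^q}\to\infty$ as $p+q\to\infty$.
\end{cor}

Poincar\'e duality bounds each single Betti number by $\isv M$ \cite[Example~14.28]{lueck}, \cite{fp}, and the rank of the fundamental group obeys the same bound~\cite{rank}. Our starting point is a bound for the sum of all Betti numbers that does not involve the dimension:

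\begin{thm}\label{thm:betti}
For every oriented closed connected manifold~$M$ and every field~$F$ we have $\sum_k b_k(M;F)\leq 2\cdot\isv M$.
\end{thm}

For example, $\isv{\R P^n}\geq (n+1)/2$ for odd~$n$. This corrects a side remark in the arXiv version of \cite[Section~2.3]{fp}, according to which the two-simplex cycle of $\R P^3$ generalises to higher odd dimensions.

The proof of Theorem~\ref{thm:two} uses no computer calculations. It has three parts:
\begin{itemize}
\item The argument behind Theorem~\ref{thm:betti}, applied with twisted coefficients, reduces the problem to simply connected manifolds.
\item A cup product of bidegree $(p,q)$ can be evaluated by one formula for each $(p,q)$-shuffle. Comparing these formulae with the way in which the faces of two simplices cancel leaves only the bidegree $(3,3)$.
\item We glue two $6$-simplices and use framed bordism to construct a map of degree one from the resulting complex to $S^3\times S^3$.
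\end{itemize}
The description of cycles by matchings of faces and the use of the explicit duality formula are taken from~\cite{odd}. Much stronger lower bounds are known for simplicial cell decompositions~\cite{murai}. They do not apply here, because the faces of a singular simplex may be glued to each other.

\subsection*{Organisation of this article}
Section~\ref{sec:cup} develops the formulae for cup products and proves Theorem~\ref{thm:betti}. The cycle on $S^3\times S^3$ is constructed in Section~\ref{sec:s3}. We prove Theorem~\ref{thm:two} in Section~\ref{sec:two} and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}.

\section{Cup products on singular cycles}\label{sec:cup}

Let $M$ be an oriented closed connected $n$-manifold with fundamental group~$\Gamma$. Let $c=\sum_{s\in S}a_s\cdot s$ be a fundamental cycle, written as a sum of $m=\isv M$ simplices with $a_s=\pm1$; repetitions are allowed. We write $[i,j]:=\{i,\dots,j\}$. The face of $s$ spanned by $A\subset[0,n]$ is denoted by $s|A$, and the $i$-th facet by $d_is$.

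As $\partial c=0$, the \emph{faces} $(s,i)\in S\times[0,n]$ can be grouped into pairs $(s,i)\sim(t,j)$ with $d_is=d_jt$ and $(-1)^ia_s=-(-1)^ja_t$. We fix such a grouping and call the pairs \emph{matches}, with \emph{indices} $i$ and~$j$.

For cocycles $u,v$ of degrees $p,q$ with $p+q=n$ we put
\[ \Phi(u,v):=(u\cup v)(c)=\sum_{s\in S}a_s\cdot u(s|[0,p])\cdot v(s|[p,n]). \]
The coefficients lie either in a commutative ring, or in a $\Gamma$-module $L$ and its dual $L^*=\operatorname{Hom}(L,\Q/\Z)$. In the second case, cochains are equivariant cochains on $\widetilde M$, and each product is evaluated on a lift of~$s$; the choice of the lift does not matter. Over a field, and in the twisted case, Poincar\'e duality provides for every $[u]\neq0$ a cocycle $v$ with $\Phi(u,v)\neq0$.

\subsection{Counting front and back faces}

Let $F_k$ and $B_k$ be the numbers of distinct simplices among the $s|[0,k]$ and among the $s|[k,n]$, respectively. The numbers
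$j_p:=(F_p-F_{p-1})+(B_p-B_{p+1})$ are non-negative, and
\begin{equation}\label{eq:jumps}
 j_1+\dots+j_{n-1}\leq 2m-2 .
\end{equation}
Thus Theorem~\ref{thm:betti} is a consequence of the following:

\begin{prop}\label{prop:jumps}
Let $0<p<n$. Then $b_p(M;F)\leq j_p$ for every field~$F$. If $j_p=0$, then $H^p(M;L)=0$ for every $\Gamma$-module~$L$.
\end{prop}

\begin{proof}
Call the cocycles $u$ and $v$ \emph{reducible} if there are cochains $w$ and $z$, respectively, such that for all $s\in S$
\[ u(s|[0,p])=w(s|[0,p-1]),\qquad v(s|[p,n])=z(s|[p+1,n]). \]
The constant $1$-cochain $\one$ satisfies $\delta\one=\one\cup\one$. If both $u$ and $v$ are reducible, then
\[ 0=\delta(w\cup\one\cup z)(c)=(\delta w\cup v)(c)\pm(u\cup v)(c)\pm(u\cup\delta z)(c)=\pm\Phi(u,v). \]
If $j_p=0$, then all cocycles are reducible, which proves the second claim. Over a field, the classes of reducible cocycles form subspaces of $H^p$ and $H^q$ of codimension at most $F_p-F_{p-1}$ and $B_p-B_{p+1}$. They are orthogonal under a perfect pairing, so these codimensions add up to at least~$b_p$.
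\end{proof}

\begin{lem}[recognition]\label{lem:recog}
Let $n\geq4$ and let $H^p(M;L)=0$ for all $\Gamma$-modules $L$ and all $p\in[2,n-2]$. Then $\Gamma$ is free. If its rank is at most~$1$, then $M\simeq S^n$ or $M\simeq S^1\times S^{n-1}$.
\end{lem}

\begin{proof}
As $H^2(\Gamma;L)$ injects into $H^2(M;L)$, the finitely generated group $\Gamma$ has cohomological dimension at most~$1$. Hence it is free~\cite{stallings}. By duality, $H_k(\widetilde M)\cong H^{n-k}(M;\Z\Gamma)$, which vanishes for $k\in[2,n-2]$. So $M\simeq S^n$ if $\Gamma=1$. If $\Gamma\cong\Z$, then $H_n(\widetilde M)=0$ and $H_{n-1}(\widetilde M)\cong H^1(\Gamma;\Z\Gamma)\cong\Z$, with trivial action. Then $\widetilde M\simeq S^{n-1}$, and $M$ is homotopy equivalent to the mapping torus of a self-map of $S^{n-1}$ of degree~$1$.
\end{proof}

\subsection{One formula for each shuffle}

\begin{defi}[coefficients of a cocycle]
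Let $x$ be an $r$-cocycle and let $s$ be a singular $N$-simplex. Let $e_0,\dots,e_N$ be the vertices of $\Delta^N$ and $f_i:=e_i-e_{i-1}$. There is a unique alternating $r$-form $x_s$ on the lattice spanned by the $f_i$ with
\[ x(s|\{i_0<\dots<i_r\})=x_s(e_{i_1}-e_{i_0},\dots,e_{i_r}-e_{i_{r-1}}). \]
Indeed, the equations with $i_0=0$ define $x_s$, and the others follow from $\delta x=0$. For $I=\{i_1<\dots<i_r\}\subset[1,N]$ we put $x_s(I):=x_s(f_{i_1},\dots,f_{i_r})$.
\end{defi}

For $I\subset[1,N-1]$, let $I\sh j$ be obtained from $I$ by adding $1$ to all elements that are at least~$j$. The inclusion of the $j$-th facet sends $f_i$ to $f_i$, $f_j+f_{j+1}$, or $f_{i+1}$, according as $i<j$, $i=j$, or $i>j$. Hence
\begin{equation}\label{eq:face}
x_{d_js}(I)=\begin{cases}x_s(I\sh j)=x_s(I\sh{j+1})&\text{if }j\notin I,\\ x_s(I\sh j)+x_s(I\sh{j+1})&\text{if }j\in I.\end{cases}
\end{equation}
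The next lemma is a cochain counterpart of the classical shuffle product~\cite{em}.

\begin{lem}[shuffle formula]\label{lem:shuffle}
Let $I\subset[1,n]$ have $p$ elements and let $I^c:=[1,n]\setminus I$. Then, with a sign that depends only on~$I$,
\[ \sum_{s\in S}a_s\cdot u_s(I)\cdot v_s(I^c)=\pm\Phi(u,v). \]
\end{lem}

\begin{proof}
For $I=[1,p]$ this is the definition. Let $I',J'$ be sets of sizes $p,q$ with $I'\cup J'=[1,n-1]$ and $I'\cap J'=\{i\}$. Consider the $(n-1)$-cochain $g(\rho):=u_\rho(I')v_\rho(J')$, and put $T_j:=u_s(I'\sh j)v_s(J'\sh j)$. By~\eqref{eq:face}, we have $g(d_0s)=T_1$, $g(d_ns)=T_n$, and $g(d_js)=T_j+T_{j+1}$ otherwise, except that $j=i$ contributes the additional terms
\[ u_s(I'\sh i)\,v_s(J'\sh{i+1})+u_s(I'\sh{i+1})\,v_s(J'\sh i). \]
The $T_j$ cancel in $g(\partial s)$. So $g(\partial c)=0$ says that the sum in the lemma changes its sign when $i$ and $i+1$ are exchanged between $I$ and~$I^c$. Such exchanges connect all sets~$I$.
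\end{proof}

\begin{lem}[equal facets]\label{lem:rules}
Let $s,t$ be $N$-simplices with $d_is=d_jt$ and $i\leq j$, and let $x$ be a cocycle of degree $r\geq2$.
\begin{enumerate}
\item If $I\cap[i,j+1]=\emptyset$, then $x_s(I)=x_t(I)$.
\item Let $i<j$, let $K\subset[1,N]\setminus[i,j+1]$ have $r-1$ elements, and write $x_s[l]:=x_s(K\cup\{l\})$. Then $x_s[l+1]=x_t[l]$ for $i<l<j$, and
\begin{align*}
x_s[i]+x_s[i+1]&=x_t[i]&&\text{if }i>0,\\
x_s[j+1]&=x_t[j]+x_t[j+1]&&\text{if }j<N.
\end{align*}
\item If $s=t$ and $I\cap[i,j+1]=\{l\}$ with $i<l\leq j$, then $x_s(I)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two parts are instances of~\eqref{eq:face}. In the third, take $K=I\setminus\{l\}$. Then $x_s[i+1]=\dots=x_s[j]$. As $K\neq\emptyset$, one of the two displayed equations applies and shows that this value is zero.
\end{proof}

\section{A fundamental cycle of $S^3\times S^3$}\label{sec:s3}

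\begin{prop}\label{prop:s3}
We have $\isv{S^3\times S^3}=2$.
\end{prop}

The lower bound follows from Theorem~\ref{thm:betti}. The rest of this section proves the upper bound.

\subsection{The model space}

Let $X$ be the $\Delta$-complex with one simplex in each of the dimensions $0,1,2$, with five $3$-simplices $A,B,G,H,K$, and with the following further simplices, each given by the list of its facets $d_0,d_1,\dots$:
{\small
\begin{gather*}
\begin{aligned}
P_1&=(B,A,B,G,A),&P_2&=(B,G,A,H,G),&P_3&=(A,G,B,A,B),\\
P_4&=(G,H,A,G,B),&P_5&=(A,H,G,H,A),&P_6&=(B,K,K,K,H),\\
P_7&=(A,K,K,K,G),&P_8&=(G,K,K,K,A),&P_9&=(H,K,K,K,B),
\end{aligned}\\[4pt]
\begin{aligned}
Q_1&=(P_1,P_2,P_3,P_1,P_4,P_3),&Q_2&=(P_3,P_5,P_4,P_2,P_5,P_1),\\
Q_3&=(P_1,P_6,P_7,P_6,P_8,P_5),&Q_4&=(P_5,P_7,P_9,P_8,P_9,P_3),\\
Q_5&=(P_2,P_6,P_8,P_7,P_9,P_4),&Q_6&=(P_3,P_7,P_8,P_6,P_7,P_2),\\
Q_7&=(P_4,P_8,P_9,P_7,P_8,P_1),
\end{aligned}\\[4pt]
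\sigma=(Q_1,Q_3,Q_5,Q_6,Q_3,Q_7,Q_2),\quad
\tau=(Q_2,Q_6,Q_4,Q_7,Q_5,Q_4,Q_1).
\end{gather*}}%
The identities $d_id_j=d_{j-1}d_i$ for $i<j$ can be read off from these lists, and $\sigma-\tau$ is a cycle. The values
\[ \alpha=(1,0,0,1,1),\qquad \beta=(0,1,2,1,2) \]
on $(A,B,G,H,K)$ define integral cocycles. The front and back $3$-faces are $A,B$ for $\sigma$ and $B,A$ for $\tau$. Hence $(\alpha\cup\beta)(\sigma-\tau)=1$.

It therefore suffices to realise each $\omega\in\{\alpha,\beta\}$ by a map $X\to S^3$: the product of the two maps sends $\sigma-\tau$ to a fundamental cycle of $S^3\times S^3$.

\subsection{Maps to the $3$-sphere}

We build the framed preimage of a point, skeleton by skeleton. We use that $\pi_4(S^3)\cong\pi_5(S^3)\cong\Z/2$ are the bordism groups of framed circles in $S^4$ and framed surfaces in~$S^5$, and that the latter group is detected by the Arf invariant~\cite{pontryagin}. In particular, every framed $2$-sphere represents zero.

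\emph{Step 1: Points and arcs.} In each $3$-simplex $C$ we place $\omega(C)$ points with the standard framing; if there are two, we label them $+$ and~$-$. In each $4$-simplex we join the points on even facets to those on odd facets by disjoint arcs. In the table, $ij$ is an arc between the facets $i$ and~$j$, and superscripts specify the points.
\[
\begin{array}{c|l|l||c|l|l}
&\alpha&\beta&&\alpha&\beta\\\hline
P_1&14&03^-,\ 23^+&P_6&34&03^+,\ 3^-4\\
P_2&23&01^+,\ 1^-4^+,\ 34^-&P_7&03&3^+4^+,\ 3^-4^-\\
P_3&03&1^+4,\ 1^-2&P_8&34&0^+3^+,\ 0^-3^-\\
P_4&12&0^+1,\ 0^-3^+,\ 3^-4&P_9&03&03^+,\ 3^-4\\
P_5&01,\ 34&12^-,\ 2^+3&&&
\end{array}
\]
The arcs listed for $P_i$ are named $i,i',i''$, in this order. In addition, in each of $P_6,\dots,P_9$ and for each point of~$K$, we join the copies of this point on the facets $1$ and~$2$. These arcs are denoted by~$*$.

\emph{Step 2: Circles.} In the boundary of each $5$-simplex the arcs close up to circles. The \emph{itinerary} of a circle is the cyclic sequence of facets that it visits. Each of $Q_1,Q_2$ carries a single circle. The itineraries are $024135$ and $01234514$ for~$\alpha$, and $04321543041521$ and $02135241302435$ for~$\beta$.

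Each of $Q_3,\dots,Q_7$ carries $\omega(K)$ \emph{triangles}, which have itinerary $123$ and consist of arcs~$*$. The other circles are as follows; after each itinerary we list the arcs in the same order.
{\small
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{\alpha}&\multicolumn{2}{c}{\beta}\\\hline
Q_3&02415&1,7,*,6,5&1425&6',*,7',5\\
&345&6,8,5'&034&1',6,8\\
&&&0142534&1,6,*,7,5',6',8'\\\hline
Q_4&0142&5,7,*,9&1425&7',*,9',3'\\
&0435&5',9,8,3&034&5',8,9\\
&&&0241543&5,9,*,7,3,9',8'\\\hline
Q_5&1425&6,*,8,4&0142&2,6,*,8\\
&034&2,7,9&345&7',9',4''\\
&&&02415&2',8',*,6',4\\
&&&0435&2'',9,7,4'\\\hline
Q_6&0142534&3,7,*,8,2,6,7&345&6',7',2''\\
&&&02415&3,8,*,7,2\\
&&&0241543&3',8',*,7',2',7,6\\\hline
Q_7&0241543&4,9,*,8,1,8,7&0142&4,8,*,9\\
&&&0435&4'',8',7',1\\
&&&0142534&4',8',*,9',1',7,8
\end{array}
\]}

\emph{Step 3: Framings.} Up to homotopy, each arc has two framings that extend those of its end points. After choosing framings, each circle has a class $\theta\in\pi_4(S^3)=\Z/2$. Switching the framing of an arc changes $\theta$ by the number of times that the circle uses this arc. We show that all these classes can be made zero.

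Let $\mathcal K$ be the $\Delta$-complex whose $k$-simplices are the integral simplicial $3$-cocycles on~$\Delta^k$. Its tautological cocycle is realised by a map from the $4$-skeleton to~$S^3$. By Steenrod's theorem~\cite{steenrod}, the obstruction class for extending this map is $Sq^2$ of the tautological class. After changing the map on $4$-simplices, the obstruction on each $5$-simplex $x$ is therefore
\[ \kappa(x):=x\cup_1x=x_{01}x_{34}+x_{12}x_{45}+x_{23}x_{05}\pmod 2, \]
where $x_{ij}$ is the value on the face that omits $i$ and~$j$. As the constant $4$-cochain is a cocycle, we may also assume that the map is constant on the zero $4$-simplex. This map singles out a \emph{standard framing} for each arc~$ij$.

A circle in $\partial\Delta^5$ defines a cocycle $x$ on $\Delta^5$, where $x_{ij}$ counts how often $i$ and $j$ are neighbours in the itinerary. If no facet is visited twice, the standard framings give $\theta=\kappa(x)$. This is zero for all itineraries of length at most~$5$ above.

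Now suppose that a union of circles has two arcs in the facet~$4$ and at most one in every other facet. Then its class differs from $\kappa$ by an element that depends only on these two arcs. We use this for the two itineraries of length~$7$:
\begin{itemize}
\item The circle $0142534$ has $\kappa=1$. The union of $1425$ and $034$ has the same arcs in the facet~$4$, and it has $\kappa=0$ and class~$0$.
\item The circle $0241543$ has $\kappa=0$. The union of $0142$ and $345$ has the same arcs in the facet~$4$, and it has $\kappa=1$ and class~$0$.
\end{itemize}
Hence all circles of length~$7$ have $\theta=1$. Consider the following sets of arcs:
\[
\begin{array}{c|l|l}
&T_1&T_2\\\hline
\alpha&4,5',8&1,2,3,5,9\\
\beta&1,1',2,4,5',8,8'&1,1',2,2',4',8,8',9
\end{array}
\]
Among the circles in $Q_3,\dots,Q_7$, exactly those of length~$7$ use $T_1$ an odd number of times. Switching the framings on $T_1$ thus makes all these classes zero. All these circles use $T_2$ an even number of times, whereas the circle in $Q_1$ uses it an odd number of times. So, switching on $T_2$ if necessary, the class in $Q_1$ vanishes too. Finally, the obstruction cochain is a cocycle. Evaluating it on $\partial\sigma$ shows that the class in $Q_2$ is zero.

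\emph{Step 4: Surfaces.} By general position, the circles now bound disjoint framed discs in the $5$-simplices. In the boundary of either $6$-simplex these discs form a closed framed surface~$\Sigma$. It has $22$ points, $33$ arcs, and $15$ discs for~$\alpha$, and $44$ points, $66$ arcs, and $28$ discs for~$\beta$. Thus
\[ \chi(\Sigma)=2\cdot(\omega(K)+1). \]
The triangles in the facets $1,\dots,4$ of the $6$-simplex form $\omega(K)$ tetrahedral spheres. All other discs lie in one component, for the following reasons. The two discs in the facets $0$ and~$6$ share an arc. Every itinerary in the table of Step~2 contains $0$ or~$5$, so its disc meets one of these two. A triangle in the facet~$5$ shares an arc with a disc in the facet~$1$ whose itinerary contains~$4$, and which is therefore not a triangle.

Hence $\Sigma$ has $\omega(K)+1$ components, and all of them are spheres. The map therefore extends over $\sigma$ and~$\tau$. This proves Proposition~\ref{prop:s3}.\qed

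\section{Manifolds of integral simplicial volume equal to $2$}\label{sec:two}

In this section $n\geq4$ and $c=\sigma+\eps\tau$ with $\eps=\pm1$. If $n$ is even, summing the coefficients of $\partial c$ gives $\eps=-1$.

A match, or a face in it, is \emph{internal} if it involves only one of $\sigma,\tau$, and \emph{external} otherwise. An internal match with consecutive indices is \emph{adjacent}. The indices of a match have equal parity if it is external and $\eps=-1$, and different parity otherwise.

Reversing the order of the vertices turns $c$ into a fundamental cycle of~$\pm M$ and replaces each index $i$ by $n-i$. So every statement below has a \emph{mirror} version. Moreover, if $\eps=-1$ and $n-k$ is odd, taking front $(k-1)$-faces in $\partial c=0$ gives
\begin{equation}\label{eq:front}
\partial\bigl(\sigma|[0,k]-\tau|[0,k]\bigr)=\pm\bigl(\sigma|[0,k-1]-\tau|[0,k-1]\bigr).
\end{equation}

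\subsection{Constraints on the matching}

Let $x$ be an untwisted cocycle of degree $r\in[2,n-2]$. For $s\in\{\sigma,\tau\}$, let $x^s$, $x^s_i$, and $x^s_{ij}$ be the values of $x$ on the faces of $s$ spanned by
\[ [0,r],\qquad [0,r+1]\setminus\{i\},\qquad [0,r+2]\setminus\{i,j\}, \]
respectively. We consider the \emph{rows}
\[ R^s_k:=(x^s_{ik})_{i\in[0,r+2]\setminus\{k\}},\qquad R^s:=R^s_{r+2}=(x^s_0,\dots,x^s_{r+1}). \]
Every row has alternating sum zero, and matched faces with indices at most $r+2$ have equal rows.

A face $(s,k)$ with $k\leq r+1$ is \emph{regular with target~$t$} (in degree~$r$) if it is matched with some $(t,j)$ with $j\geq r+2$. Then $d_k(s|[0,r+2])=t|[0,r+1]$, and so $R^s_k=R^t$ and $x^s_k=x^t$. We put $I_{k,l}:=[1,r+2]\setminus\{k,l\}$.

\begin{lem}[rows]\label{lem:rows}
Let $1\leq k\leq r+1$.
\begin{enumerate}
\item The coefficients $x_s([1,r+1]\setminus\{k\})$ and $x_s(I_{k,k+1})$ are $(-1)^{k-1}$ times the alternating sum of the first $k$ entries of $R^s$ and of $R^s_k$, respectively.
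\item If $(s,k)$ and $(s,k+1)$ are regular and $x^\sigma_k\neq x^\tau_k$, then $x_s(I_{k,k+2})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part follows from~\eqref{eq:face} by telescoping. In the second part, both targets $t$ satisfy $x^t_k=x^s_{k,k+1}$, so they coincide. Now apply Lemma~\ref{lem:rules}(3) to the facets $k$ and $k+1$ of $s|[0,r+2]$.
\end{proof}

We call $J\subset[1,n]$ \emph{even} if it is a disjoint union of sets $\{k,k+1\}$.

\begin{lem}[a factor of even degree]\label{lem:even}
Let $u,v$ be cocycles over $\Z$ or a field, of degrees $p,q\geq2$, with $\Phi(u,v)\neq0$. Suppose that $q$ is even.
\begin{enumerate}
\item For every even set $J$ with $q$ elements we have
\[ u_\sigma(J^c)=-\eps\, u_\tau(J^c),\qquad u_\sigma(J^c)\bigl(v_\sigma(J)-v_\tau(J)\bigr)=\pm\Phi(u,v). \]
\item The degree $p$ is odd.
\item Consider a match with indices $i\leq j\leq p+1$. If it is external, then $i\leq2$. If it is internal and $j-i<q$, then $i\neq0$; if moreover $q\geq4$, then $(i,j)=(1,2)$.
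\item If $\eps=-1$, then $z:=\sigma|[0,q]-\tau|[0,q]$ is an integral cycle with $v(z)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Ad~1.} The constant $q$-cochain with value~$1$ is a coboundary. Its coefficient at $J$ is $1$ if $J$ is even and $0$ otherwise, because this prescription is correct on $q$-simplices and satisfies~\eqref{eq:face}. Pairing it with $u$ in Lemma~\ref{lem:shuffle} gives the first equation. The same lemma for $u,v$ then gives the second.

\emph{Ad~2.} Otherwise $\eps=-1$, and both $J=[1,q]$ and $J^c$ are even. The first equation with $u$ and $v$ interchanged gives $v_\sigma(J)=v_\tau(J)$, contradicting the second.

\emph{Ad~3.} An external match with $i\geq3$ contradicts part~1 and Lemma~\ref{lem:rules}(1) for $J=\{1,2\}\cup[p+3,n]$. For each of the excluded internal matches, Lemma~\ref{lem:rules}(3) gives $u_s(J^c)=0$ for an even set~$J$. If $i=0$, take $J=[2,q+1]$. Otherwise take $J=[l-2,l+q-2]\setminus\{l\}$ with $l=\min(i+2,j)$.

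\emph{Ad~4.} By part~1, every cocycle in the class of $v$ is non-zero on~$z$. If $\partial z\neq0$, then \eqref{eq:front} would allow us to make $v(z)$ zero by adding a coboundary.
\end{proof}

From now on, let $e:=1$ if $\eps=-1$ and $e:=0$ if $\eps=1$.

\begin{lem}[low matches]\label{lem:low}
Let $p\geq3$ be odd, let $q\geq2$, and let $u,v$ be cocycles over $\F_2$ with $\Phi(u,v)=1$ and $u^\sigma=u^\tau$. Call a match \emph{low} if both indices are at most~$p$. After possibly interchanging $\sigma$ and~$\tau$, we have $(\tau,e)\sim(\sigma,p)$, and one of the following holds:
\begin{enumerate}
\item[(a)] There is exactly one other low match, namely $(\sigma,e)\sim(\tau,p)$.
\item[(b)] All other low matches are adjacent, and $(\tau,1)\not\sim(\tau,2)$.
\end{enumerate}
Moreover, $u^\tau_e=u^\sigma_p=0$. Every other $u^s_j$ equals $1$, unless $(s,j)$ belongs to an adjacent low match.
\end{lem}

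\begin{proof}
Since $\Phi(u,v)=1$, we have $u^\sigma=u^\tau=1$. Hence $u^s_j=1$ unless $(s,j)$ belongs to a low match. For $l\in[1,p+1]$ we put
\[ v_s[l]:=v_s(\{l\}\cup[p+2,n]),\qquad w[l]:=v_\sigma[l]+v_\tau[l]. \]
Then $w[p+1]=\Phi(u,v)=1$. By Lemma~\ref{lem:rules}, the larger index of every external low match is therefore~$p$, and an internal low match of $s$ with indices $i<j$ forces $v_s[l]=0$ for $i<l\leq j$.

Let $l\in[2,p-1]$ be even. Evaluating $\rho\mapsto v_\rho(\{l\}\cup[p+1,n-1])$ on $\partial c$ gives
\[ l\,w[l+1]+\bigl(w[l]+w[l+1]\bigr)+(p-l)\,w[l]+w[l]=0; \]
the four terms come from the facets $j<l$, $j=l$, $l<j\leq p$, and $j>p$. So $w[l]=w[l+1]$ for even~$l$.

Let $(s,i)\sim(t,p)$ be external with $i<p$. Lemma~\ref{lem:rules}(2) gives $v_t[p]=w[p+1]=1$ and $v_s[l+1]=v_t[l]$ for $i<l<p$. For even $l$ in this range, $w[l]=w[l+1]$ then gives $v_s[l]=v_t[l+1]$. By descending induction, for $i<l\leq p$,
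\begin{equation}\label{eq:alt}
v_t[l]=1\ \text{ if $l$ is odd},\qquad v_s[l]=1\ \text{ if $l$ is even}.
\end{equation}

By the shuffle formula for $I=[1,p+1]\setminus\{2\}$, one of the simplices, say~$\tau$, has $u^\tau_0\neq u^\tau_1$ and $v_\tau[2]=1$. Of the faces $(\tau,0),(\tau,1)$, the one with value~$0$ belongs to a low match. These two faces are not matched with each other, so $v_\tau[2]=1$ shows that the match is external. By parity, it is $(\tau,e)\sim(\sigma,p)$. The indices of an internal match have odd difference. Hence \eqref{eq:alt} shows that all internal low matches are adjacent and that $(\tau,1)\not\sim(\tau,2)$.

A further external low match has the form $(\sigma,i)\sim(\tau,p)$ with $i<p$ and $i\equiv e$ modulo~$2$. Then \eqref{eq:alt} gives $v_\sigma[l]=v_\tau[l]=1$ for $i<l\leq p$. Assume that $i\geq2$. The two matches yield
\[ v_\sigma[i]=v_\tau[i+1]=1,\qquad v_\tau[i]=v_\sigma[i]+v_\sigma[i+1]=0. \]
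So $i$ is odd by~\eqref{eq:alt}, and $w[i-1]=w[i]=1$. This contradicts Lemma~\ref{lem:rules}(1). Thus $i=e$, which leaves no room for internal low matches. In this case $u^\sigma_e=u^\tau_p=1$, because the entries of $R^\tau$ sum to zero.
\end{proof}

\begin{lem}\label{lem:balance}
If both Lemma~\ref{lem:low} and its mirror version apply in bidegree $(p,q)$, then $|p-q|\leq1$.
\end{lem}

\begin{proof}
There is no $k\in[2,n-2]$ such that $(\sigma,k)$ and $(\tau,k)$ both belong to adjacent matches. Indeed, choose $I$ with $I\cap[k-1,k+2]=\{k-1,k+1\}$. By Lemma~\ref{lem:rules}(3), a match $(s,k)\sim(s,k+1)$ gives $u_s(I)=0$, and a match $(s,k-1)\sim(s,k)$ gives $v_s(I^c)=0$. The shuffle formula would then give $\Phi(u,v)=0$.

If $p\geq q+2$, then every match with an index $k=q+1$ has both indices in $[0,p]$ or both in $[q,n]$. By the two versions of Lemma~\ref{lem:low}, it is adjacent. This is a contradiction.

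If $q\geq p+2$, then the external match with indices $q,n-e$ shows that $\sigma|[0,p+1]=\tau|[0,p+1]$. So $u^\tau_p=0$, whence $(\tau,p-1)\sim(\tau,p)$. Then $u^\sigma_{p-1}=u^\tau_{p-1}=0$, and we get the same contradiction with $k=p-1$.
\end{proof}

\subsection{Even dimensions}

\begin{prop}\label{prop:evendim}
If $n$ is even and $M$ is simply connected, then $M\simeq S^n$ or $M\simeq S^3\times S^3$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:even}(2), the cohomology over any field vanishes in the even degrees in $[2,n-2]$. Hence $H_*(M;\Z)$ is free.

Assume that $H^r(M;\F_2)\neq0$ for an odd $r$ with $3\leq r<r':=n-r$. If $\sigma|[0,r'-1]=\tau|[0,r'-1]$, then Lemma~\ref{lem:low} applies with $p=r$. Otherwise, by~\eqref{eq:front}, we can add a coboundary to the cocycle of degree $r'$ so that the lemma applies with $p=r'$. The same alternative holds for the mirror version. If the lemma applies with $p=r$, then the match with indices $e,r$ gives $\sigma|[r+1,n]=\tau|[r+1,n]$, so the mirror version applies with $p=r$ as well; and conversely. Thus both versions apply in the same bidegree, which contradicts Lemma~\ref{lem:balance}.

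So let $M\not\simeq S^n$. Then $n=2r$ with $r\geq3$ odd, and $M$ is $(r-1)$-connected. The intersection form is skew, so $b_r(M;\Q)=2$ by Theorem~\ref{thm:betti}. Let $x$ be a $\Q^2$-valued cocycle whose components represent a basis of $H^r(M;\Q)$. By the shuffle formula, the tensor
$x_\sigma(I)\otimes x_\sigma(I^c)-x_\tau(I)\otimes x_\tau(I^c)$
has rank~$2$. Hence $x_\sigma(I)$ and $x_\tau(I)$ are linearly independent for every~$I$.

Assume that $r\geq5$. Then all faces of index $3$ or $4$ are regular. Indeed, Lemma~\ref{lem:rules} excludes the following matches with indices $i\leq j\leq r+1$, by means of the indicated sets~$I$:
\[
\begin{array}{c|c|c}
&\text{external}&\text{internal}\\\hline
j\leq4&[r+1,n]&\{j\}\cup[r+2,n]\\
i\geq3&\{1,2\}\cup[r+3,n]&\{1,j\}\cup[r+3,n]
\end{array}
\]
As $x_\sigma(I_{3,4})\neq x_\tau(I_{3,4})$, the two faces of index~$3$ have different targets (Lemma~\ref{lem:rows}(1)). Since $x^\sigma\neq x^\tau$, we get $x^\sigma_3\neq x^\tau_3$. Then $x_\sigma(I_{3,5})=0$ by Lemma~\ref{lem:rows}(2), a contradiction.

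Therefore $r=3$. A closed $2$-connected $6$-manifold is smoothable~\cite{ks}, and hence is a connected sum of copies of $S^3\times S^3$~\cite{wall}. As $b_3=2$, there is just one copy.
\end{proof}

\subsection{Odd dimensions}

\begin{prop}\label{prop:mod2}
If $n$ is odd, then $H^k(M;\F_2)=0$ for all $k\in[2,n-2]$.
\end{prop}

\begin{proof}
Otherwise there are cocycles $u,v$ over $\F_2$ with $\Phi(u,v)=1$, where $p\geq3$ is odd and $q\geq2$ is even. By Lemma~\ref{lem:even}(1) for $J=[p+1,n]$ and $J=[1,q]$, both versions of Lemma~\ref{lem:low} apply. Hence $q=p\pm1$. Rows and regularity will refer to~$u$. Lemma~\ref{lem:even}(1) and Lemma~\ref{lem:rows}(1) show that
\begin{equation}\label{eq:unit}
\sum_{i<k}(-1)^iu^s_{ik}\quad\text{is a unit for all $s$ and all $k\in[1,p+1]$.}
\end{equation}

\emph{Case 1: $p\geq5$.} Lemmas~\ref{lem:even}(3) and~\ref{lem:low} show that $(\sigma,3)$ and $(\tau,4)$ are regular, that $R^\sigma=(1,z,z,1,\dots,1,0,1)$ for some~$z$, and that $u^\tau_e$ is the only zero in~$R^\tau$. By~\eqref{eq:unit} for $k=4$, the target of $(\tau,4)$ is~$\tau$. So $u^\tau_{e4}=0$. From $R^\tau_e=R^\sigma_p$ we get $u^\sigma_{3p}=0$. But $u^\sigma_{3p}=u^t_{p-1}=1$, where $t$ is the target of $(\sigma,3)$.

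\emph{Case 2: $(p,q)=(3,4)$ and $\eps=1$.} We have $(\tau,0)\sim(\sigma,3)$. The only other possible matches with indices at most~$4$ are external ones with indices $1,4$ and one of $(\sigma,0)\sim(\tau,3)$ and $(\sigma,1)\sim(\sigma,2)$. Moreover,
\[ R^\sigma=(1,z,z,0,1),\qquad R^\tau=(0,1,1,1,1). \]
By~\eqref{eq:unit}, $R^\tau_3\neq R^\tau$. So $R^\tau_3$ is $R^\sigma_0$ or $R^\sigma$, and in both cases $u^\tau_{03}=1$. Applying~\eqref{eq:unit} to $R^\tau_0=R^\sigma_3$ shows that this row starts with $1,1,1$. Hence the row of the regular face $(\tau,2)$ starts with $1,0$. This forces $z=0$. Thus $(\sigma,1)\sim(\sigma,2)$, and $(\sigma,0)$ is regular. But $u^\sigma_{01}=u^\sigma_{03}=1$, so $R^\sigma_0$ is neither $R^\sigma$ nor~$R^\tau$.

\emph{Case 3: $(p,q)=(3,4)$ and $\eps=-1$.} By Lemma~\ref{lem:even}(4), we have $H_4(M;\Z)\otimes\F_2\neq0$. By Theorem~\ref{thm:betti}, $H_5(M;\F_2)=0$, so $H_4(M;\Z)$ has no $2$-torsion and is therefore infinite. Hence we may take $u,v$ to be integral with $\Phi(u,v)=\pm1$, and apply Lemma~\ref{lem:low} to their reductions. Then \eqref{eq:unit} holds over~$\Z$. By Lemma~\ref{lem:even}(1), we may assume that $u^\sigma=u^\tau=1$, and $u^\sigma_{01}=u^\tau_{01}=:\lambda\in\{\pm1\}$.

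We have $(\tau,1)\sim(\sigma,3)$. The only other possible matches with indices at most~$4$ are external ones with indices $0,4$ or $2,4$ and one of $(\sigma,1)\sim(\tau,3)$ and $(\sigma,1)\sim(\sigma,2)$. By the mirror lemma, some face of index~$4$ is external and regular.

Suppose that $(\sigma,1)\sim(\tau,3)$. Then $R^\sigma=(1,g',1,g,1)$ and $R^\tau=(1,g,1,g',1)$ with $g+g'=3$. From $R^\sigma_1=R^\tau_3$ and $R^\tau_1=R^\sigma_3$ we get $u^s_{12}=u^t_{13}$ and $u^s_{34}=u^t_{14}$ for $s\neq t$. The regular face of index~$4$ thus gives $u^\sigma_{14}+u^\tau_{14}=3$. The alternating sums of $R^\sigma_1$ and $R^\tau_1$ now add up to $2\lambda\neq0$, a contradiction.

So $(\tau,3)$ is regular, and
\[ R^\sigma=(1,z,z,2,1),\qquad R^\tau=(1,2,1,1,1). \]
By~\eqref{eq:unit}, $R^\tau_3=R^\sigma$. With $a:=u^\tau_{02}$ and $b:=u^\tau_{12}$ we obtain
\[ R^\tau_0=(\lambda,a,1,u^\tau_{04},1),\qquad R^\sigma_3=R^\tau_1=(\lambda,b,z,u^\tau_{14},2). \]
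There are two possibilities:
\begin{itemize}
\item The face $(\tau,2)$ is regular. Then $a=1$ and $u^\tau_{04}=\lambda+1\neq1$, so $(\tau,4)$ is not regular. Hence $(\sigma,4)$ is regular with target~$\tau$, and $u^\tau_{14}=u^\sigma_{34}=1$. Also $(\tau,0)$ is regular, which forces $\lambda=z=1$. Thus $b=3$, and this is an entry of~$R^\tau_2$.
\item We have $(\tau,2)\sim(\sigma,4)$. Then $(\tau,4)$ is regular with target~$\sigma$, so $u^\tau_{04}=1$ and $u^\tau_{14}=z$. Both faces of index~$0$ are regular. This gives $\lambda=1$, $a=2$, and $b=3$. From $u^\sigma_{04}=a=2$ and $u^\sigma_{03}=1$ we get $R^\sigma_0=R^\sigma$ and $z=1$. Then $u^\sigma_{13}=3\neq u^\sigma_{23}$, so $(\sigma,1)$ is regular.
\end{itemize}
In both cases $z=1$, and the row of a regular face has an entry~$3$. This is impossible.

\emph{Case 4: $(p,q)=(3,2)$.} Every match is adjacent, or external with indices $e,3$ or $2,5-e$, or has one index at most~$1$ and the other at least~$4$. By Lemma~\ref{lem:even}(3) and its mirror version, no adjacent match involves the index $0$ or~$5$.

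If $j\leq2$ and $(s,j)\sim(t,h)$ with $h\geq3$, then $v^s_j=v^t$. Lemma~\ref{lem:even}(1) gives $v^\sigma\neq v^\tau$ and $v^\sigma_0\neq v^\tau_0$. So the two faces of index~$0$ are both internal or both external; by symmetry, the same holds for the index~$5$. Moreover, $v^s_0+v^s_1+v^s_2=v^s$ shows that an even number of the faces $(s,0),(s,1),(s,2)$ is external.

Let $\eps=1$. Then $(\sigma,0)$ is matched with $(\tau,3)$ or $(\tau,5)$. The latter would give $u^\sigma_{01}=u^\tau_0=0$, contradicting~\eqref{eq:unit}. So we are in case~(a) of Lemma~\ref{lem:low}, and by symmetry also in case~(a) of its mirror version. Thus $(\tau,2)\sim(\sigma,5)$ and $R^\tau_2=R^\sigma=(1,1,1,0,1)$, which contradicts~\eqref{eq:unit}.

Let $\eps=-1$. External faces of index~$0$ would use both faces of index~$4$, but one of these is matched with a face of index~$2$. So the faces of index~$0$ are internal, and likewise those of index~$5$. As $(\tau,1)$ is external, so is $(\tau,2)$, whence $(\tau,2)\sim(\sigma,4)$. This forces $(s,0)\sim(s,5)$ for both~$s$. The faces $(\sigma,1),(\sigma,2),(\tau,3),(\tau,4)$ remain. If they were internal, then $v_s(\{2,4\})=0$ for both~$s$, contradicting the shuffle formula. Hence $(\sigma,1)\sim(\tau,3)$.

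Now $R^\sigma_3=R^\tau_1$ starts with $1,u^\tau_{12},u^\tau_{13}$, and $u^\tau_{13}=u^\sigma_{12}$. By~\eqref{eq:unit}, we get $u^\sigma_{12}=u^\tau_{12}$ and then $u^\sigma_{02}=u^\tau_{02}$. But $R^s_0=R^s$ gives $u^\sigma_{02}=1$ and $u^\tau_{02}=0$.
\end{proof}

\begin{prop}\label{prop:odddim}
If $n$ is odd and $M$ is simply connected, then $M\simeq S^n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mod2}, the groups $H_k(M;\Z)$ with $0<k<n$ are finite of odd order. Assume that there is $\ell$-torsion for an odd prime~$\ell$. By Theorem~\ref{thm:betti}, it is cyclic and occurs in a single degree~$p$. Duality gives $n=2p+1$. The linking form is non-singular and $(-1)^{p+1}$-symmetric, so $p$ is odd and $p\geq3$.

Choose $u,v$ over $\F_\ell$ of degrees $p$ and $q=p+1$ with $\Phi(u,v)\neq0$. As $H_q(M;\Z)\otimes\F_\ell=0$, Lemma~\ref{lem:even}(4) gives $\eps=1$. Hence $u_\sigma(J^c)\neq u_\tau(J^c)$ for all even~$J$. Taking $J=[1,q]$ excludes external matches with both indices at most~$p$. By Lemma~\ref{lem:even}(3), a match with both indices at most $p+1$ is therefore internal with indices $1,2$ or external with indices $1,p+1$.

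In particular, the faces of index $0$ and $3$ are regular for~$u$. The coefficients at $I_{1,2}$ show that the faces of index~$0$ have different targets and that $u^\sigma_0\neq u^\tau_0$. The coefficients at $I_{3,4}$ show that the faces of index~$3$ have different targets. Hence $u^\sigma_{03}\neq u^\tau_{03}$. Reading these values in the rows $R^s_0$ gives $u^\sigma_2\neq u^\tau_2$.

For each $s$, either $(s,2)$ is regular and $u_s(I_{2,4})=0$ by Lemma~\ref{lem:rows}(2), or $(s,1)\sim(s,2)$ and $v_s(I_{2,4}^c)=0$ by Lemma~\ref{lem:rules}(3). This contradicts the shuffle formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The listed manifolds satisfy $\isv M\leq2$: the sphere is the double of a simplex, and the other two cases are \cite[Proposition~4.6]{odd} and Proposition~\ref{prop:s3}.

Conversely, by \cite[Theorem~1.1]{odd} we may assume that $\isv M=2$. If $\Gamma=1$, we apply Propositions~\ref{prop:evendim} and~\ref{prop:odddim}. If $\Gamma\neq1$, then $H^1(M;L)=H^1(\Gamma;L)\neq0$ for some module~$L$, and so also $H^{n-1}(M;L^*)\neq0$. By Proposition~\ref{prop:jumps} and~\eqref{eq:jumps}, we have $j_1=j_{n-1}=1$, and all other $j_p$ vanish. So $b_1(M;\Q)\leq1$, and Lemma~\ref{lem:recog} gives $M\simeq S^1\times S^{n-1}$.
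\end{proof}

\section{Few simplices in high dimensions}\label{sec:gap}

We return to a cycle with $m=\isv M$ simplices and assume that $n\geq200m^3$. In view of Theorem~\ref{thm:two}, we may also assume that $m\geq3$.

\begin{prop}\label{prop:vanish}
We have $H^p(M;L)=0$ for all $\Gamma$-modules $L$ and all $p\in[2,n-2]$.
\end{prop}

\begin{proof}
By duality and graded commutativity, it suffices to show that $\Phi(u,v)=0$ for twisted cocycles of degrees $2\leq p\leq q$. We construct a set $I$ for which the shuffle formula gives zero.

\emph{Step 1: Two forests.} Divide $[0,n]$ into intervals, called \emph{blocks}: the initial block $E:=[0,\lfloor n/4\rfloor-1]$ and at most $8m$ further blocks, each with at most $n/(8m)-1$ elements.

Consider the bipartite graph with left nodes $s\in S$ and right nodes $(t,B)$, where $t\in S$ and $B$ is a block. For each face $(s,k)\sim(t,j)$ with $k\in E$ and $k\leq j\in B$, it has an edge with label $k$ from $s$ to $(t,B)$. Choose a spanning forest greedily, in order of non-increasing labels. Similarly, the faces $(s,k)\sim(t,j)$ with $k\in E$ and $j<k$ define a graph with nodes $s$ and $(t,E)$. In this graph we choose a spanning forest greedily in order of non-decreasing labels.

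The two forests have fewer than $8m^2+4m$ edges in total, and
\[ (8m^2+4m)(4m+3)\leq50m^3\leq|E|. \]
So some interval $W=[w,w+4m+2]\subset E$ contains no label of a forest edge.

\emph{Step 2: The set $I$.} We choose $x\in[w+1,w+2m+1]$ and $y\in[w+2m+2,w+4m+2]$ such that for every $s\in S$:
\begin{itemize}
\item $x$ is not the largest $k<y$ for which $(s,k)$ is matched with a face of index at least~$y$;
\item $y-1$ is not the smallest $k\geq x$ for which $(s,k)$ is matched with a face of index less than~$x$.
\end{itemize}
This is possible, because each condition excludes at most $m(2m+1)$ of the $(2m+1)^2$ pairs.

Call $s$ \emph{open} if some face $(s,k)$ with $k\in[x,y-1]$ is matched with a face whose index lies outside $[x,y-1]$. For each open $s$ we can select a match $(s,k)\sim(t,j)$ with
\begin{equation}\label{eq:select}
x<k<y\leq j\qquad\text{or}\qquad j<x\leq k<y-1.
\end{equation}
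We call a block \emph{used} if it is $E$, if it contains the index $j$ of a selected match, or if it occurs in a right node of degree at least~$2$ in the first forest. A forest with $m$ left nodes has fewer than $m$ such right nodes. So at most $2m$ blocks other than $E$ are used.

Let $R$ be the union of the unused blocks. At least $n/2\geq p$ numbers $i$ satisfy $i-1,i\in R$. Let $I$ consist of $x$, $y$, and $p-2$ of these numbers. Then $u_s(I)$ is a coefficient of $u$ on the simplex $\rho_s:=s|(W\cup R)$.

\emph{Step 3: Identifications.} For a used block $B$, let $R_B$ be obtained from $R$ by subtracting $1$ from the elements that precede~$B$; in particular, $R_E=R$. An edge of the first graph from $s$ to $(t,B)$ with label greater than $\max W$ gives
\begin{equation}\label{eq:same}
s|(W\cup R)=t|(W\cup R_B).
\end{equation}
Now consider an edge from $s$ to $(t,B)$ with $B$ used and label in~$W$. Its end points are joined by a path in the forest whose labels all exceed $\max W$. All right nodes on this path belong to used blocks. Hence \eqref{eq:same} holds for this edge as well. The same argument applies to the second graph, with labels less than $\min W$.

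Consequently, $\rho_s=\rho_t$ whenever $(s,k)\sim(t,j)$ with $k,j\in[x,y-1]$. This also holds for lifts of $s$ and $t$ that share the matched face, because these share the vertex $x-1$.

For a selected match $(s,k)\sim(t,j)$ with $j\in B$, let $j'$ be the element of $W$ closest to~$j$. The match and~\eqref{eq:same} give
\[ s|\bigl((W\setminus\{k\})\cup R\bigr)=t|\bigl((W\setminus\{j'\})\cup R_B\bigr)=s|\bigl((W\setminus\{j'\})\cup R\bigr). \]
So two facets of $\rho_s$ agree. They have an end point of $W$ as a common vertex in the same position, so they also agree in a lift. By~\eqref{eq:select} and Lemma~\ref{lem:rules}(3), we obtain $u_s(I)=0$ for all open~$s$.

\emph{Step 4: Cancellation.} Let $J'\subset[1,n-1]$ be the set with $J'\sh x=I^c$. It contains $[x,y-2]$, but not $y-1$. By~\eqref{eq:face}, the sum $\sum_{k=x}^{y-1}(-1)^kv_{d_ks}(J')$ telescopes to $(-1)^xv_s(I^c)$. Therefore
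\[ \pm\Phi(u,v)=\sum_{s\in S}\sum_{k=x}^{y-1}(-1)^ka_s\cdot u_s(I)\cdot v_{d_ks}(J'). \]
By Step~3, the terms of faces that are matched within $[x,y-1]$ cancel in pairs, and all other terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:recog}, the group $\Gamma$ is free, and it remains to exclude rank at least~$2$. We use the non-amenability of such groups.

The matches define a graph on~$S$. Its components split $c$ into cycles, and one of them, say~$c'$, is not null-homologous. Lift the simplices of $c'$ to $\widetilde M$ so that the matches in a spanning tree lift. Every match of $c'$ then has the form $d_i\widetilde s=g\cdot d_j\widetilde t$ with $g\in\Gamma$. Let $\Lambda$ be the subgroup generated by these elements. The cycle $c'$ lifts to a cycle in $\widetilde M/\Lambda$. So this manifold is compact, and $\Lambda$ has finite index. If $\Gamma$ has rank at least~$2$, then two of the generators, say $g$ and~$h$, do not commute. They freely generate a free group.

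Let $\mu$ be the counting measure of the $n+1$ vertices, with multiplicities, of one lifted simplex. Passing through a facet changes such a measure by at most $2$ in the $\ell^1$-norm. Paths in the tree have at most $m-1$ edges, so $|g\mu-\mu|_1<4m$ and $|h\mu-\mu|_1<4m$.

On the other hand, for a finite set $D\subset\widetilde M$, the pairs $\{d,gd\}$ and $\{d,hd\}$ contained in $D$ form a forest. Thus $|gD\cap D|+|hD\cap D|\leq|D|$. Summing over the superlevel sets of $\mu$ gives
\[ 2(n+1)\leq|g\mu-\mu|_1+|h\mu-\mu|_1<8m, \]
which contradicts $n\geq200m^3$.
\end{proof}

We do not know the optimal exponent in Theorem~\ref{thm:gap}. The shuffle product gives $\isv{S^1\times S^1\times S^{n-2}}\leq2n$. So, for $n\geq4$, the smallest integral simplicial volume of an $n$-manifold that is not homotopy equivalent to $S^n$ or $S^1\times S^{n-1}$ lies between $(n/200)^{1/3}$ and~$2n$.

\begin{question}
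Does this minimum grow linearly in~$n$\,?
\end{question}

\end{document}
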